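\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}\newtheorem{definition}{Definition}
\theoremstyle{plain}\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathsf{1}}

\begin{document}
\title{Redshift drift, parallax and redshift potentials in Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the redshift formula for Finsler spacetimes to an exact formula for
the redshift drift, and we give necessary and sufficient conditions for a
redshift potential. On a simply connected spacetime a potential exists if and
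only if the observers see no parallax and a suitably defined shear vanishes at
one point of each light ray. In general relativity the second condition follows
from the first. Two examples show that this is false in Finsler geometry. One is
arbitrarily close to Minkowski spacetime, and the other has the light paths and
the redshifts of a Robertson-Walker universe.
\end{abstract}

\maketitle

%---------------------------------------------------------------------
\section{Introduction}\label{sec:intro}

In an expanding universe the redshift of a distant source is in general not
constant. For Robertson-Walker models its rate of change, the redshift drift,
was calculated in 1962 by Sandage \cite{Sandage1962} and McVittie
\cite{McVittie1962}. It equals $(1+z)H_2-H_1$, where $z$ is the redshift and
$H_1$ and $H_2$ are the Hubble rates at emission and at reception. The effect is
a target for the next generation of telescopes, see Liske et al.
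\cite{Liske2008}. In less symmetric models the sources also move across the sky.
This is known as position drift or cosmic parallax, see R{\"a}s{\"a}nen
\cite{Rasanen2014}. Exact drift formulas for arbitrary general-relativistic
spacetimes were given by Korzy{\'n}ski and Kopi{\'n}ski
\cite{KorzynskiKopinski2018} and by Heinesen \cite{Heinesen2021}.

In general relativity, redshift and parallax are tied together by a theorem that
Hasse and Perlick \cite{HassePerlick1988} proved in 1988. It says that the
following properties of an observer field $V$ on a simply connected Lorentzian
spacetime are equivalent: (i) there is a redshift potential, i.e., a function
$f$ such that $\ln(1+z)$ is the difference of its values at reception and at
emission; (ii) $V$ is proportional to a conformal Killing vector field;
(iii) $V$ is shear-free and a certain one-form, built from acceleration and
expansion, is closed; (iv) $V$ is parallax-free, i.e., sources that are once
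seen in the same direction are always seen in the same direction. A simplified
proof can be found in Dirmeier et al. \cite{Dirmeier2008} and a recent discussion
in Krasi{\'n}ski \cite{Krasinski2022}. Property (ii) is also the condition under
which the observers can see an isotropic background radiation
\cite{TauberWeinberg1961,EhlersGerenSachs1968}.

Much less is known if the Lorentzian metric is replaced by a Finsler metric.
(For the physical motivation of this step see L{\"a}mmerzahl and Perlick
\cite{LaemmerzahlPerlick2018} and Pfeifer \cite{Pfeifer2019}.) The redshift in
homogeneous and isotropic Finsler models was treated by Hohmann and Pfeifer
\cite{HohmannPfeifer2017}. The general redshift formula is due to Hasse and
Perlick \cite{HassePerlick2019}, whose paper is our starting point. They also
showed that the implication from (ii) to (i) remains valid. Related mathematical
work has established that Finslerian light rays depend only on the light cones
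\cite{JavaloyesSanchez2018,JavaloyesSoares2020} and has clarified the causal
properties of spacetimes with a cone-preserving vector field
\cite{CaponioJavaloyes2024}. We are not aware of a general Finslerian drift
formula, nor of any treatment of the other implications between (i)--(iv).

Both problems are solved here. Section \ref{sec:def} introduces the setting. In
Section \ref{sec:drift} we derive the drift formula (Theorem \ref{th:drift}). It
is an identity between $2\times2$ matrices, whose trace gives the redshift drift
and whose trace-free part shows that, in the absence of parallax, the shear is
redshifted like a frequency. In Section \ref{sec:pot} we use this to
characterize the observer fields with a redshift potential (Theorem
\ref{th:pot}). The equivalence of (i) and (ii) follows much as in general
relativity, and (iii) can be added once the shear is properly defined. Property
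(iv), however, is strictly weaker than the others, and we identify what is
missing. The counterexamples, a spherically symmetric one (Theorem \ref{th:ex})
and a cosmological one, are worked out in Sections \ref{sec:sph} and
\ref{sec:cos}. No field equation and no linearization is used anywhere.

%---------------------------------------------------------------------
\section{Definition of Finsler spacetimes, parallax and shear}\label{sec:def}

We set $c=1$. Greek indices run from 0 to 3 and latin indices from 1 to 3. The
following definition lists the properties of the spacetime that we need.

\begin{definition}\label{def:Finsler}
A (time-oriented) Finsler spacetime consists of a connected 4-dimensional
manifold $M$, a continuous function $\cL(x,\dot x)$ on $TM\setminus0$ that is
positively homogeneous of degree two in $\dot x$, and a smooth hypersurface
$\cC$, closed in $TM\setminus0$, with two properties:
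\begin{itemize}
\item[(a)] $\cL$ is smooth near $\cC$ and vanishes on $\cC$, and
$g_{\mu\nu}=\partial^2\cL/\partial\dot x^\mu\partial\dot x^\nu$ has signature
$(-+++)$ on $\cC$.
\item[(b)] For each $x$, the set $\cC_x\cup\{0\}$ is the boundary of an open
convex cone $\cT_x\subset T_xM$ on which $\cL<0$ and whose closure contains no
straight line.
\end{itemize}
An \emph{observer field} is a smooth vector field $V$ with $V(x)\in\cT_x$ and
$2\cL(x,V(x))=-1$.
\end{definition}

This covers all time-oriented Finsler spacetimes in the sense of Beem
\cite{Beem1970}, with $\cC$ the future light cone, see Minguzzi
\cite{Minguzzi2015}. \emph{Light rays} are the solutions of the Euler-Lagrange
equations of $\cL$ with tangents in $\cC$. With the momentum
$p_\mu=\partial\cL/\partial\dot x^\mu=g_{\mu\nu}\dot x^\nu$, the observers
measure the frequency $\omega=-p_\mu V^\mu$. For a ray emitted at $x_1$ and
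received at $x_2$, the redshift formula of Ref.~\cite{HassePerlick2019} is
\begin{equation}\label{eq:HP}
1+z=\frac{\omega_1}{\omega_2}\,.
\end{equation}

We call $K$ a \emph{conformal Killing vector field} if
\begin{equation}\label{eq:CKV}
K^\mu\frac{\partial\cL}{\partial x^\mu}
+\dot x^\nu\frac{\partial K^\mu}{\partial x^\nu}
\frac{\partial\cL}{\partial\dot x^\mu}=0\quad\text{on }\cC\,,
\end{equation}
i.e., if its flow preserves $\cC$, cf.\ Ref.~\cite{CaponioJavaloyes2024}. By the
Euler-Lagrange equations the left-hand side is $d(p_\mu K^\mu)/ds$. Hence
(\ref{eq:CKV}) holds if and only if $p_\mu K^\mu$ is constant along every light
ray. (Ref.~\cite{HassePerlick2019} requires
$\{e^{-2\Omega}\mathcal H,p_\mu K^\mu\}=0$ for some $\Omega(x,p)$, where
$\mathcal H$ is the Hamiltonian. This implies (\ref{eq:CKV}). Conversely,
(\ref{eq:CKV}) gives $\{\mathcal H,p_\mu K^\mu\}=2\lambda\mathcal H$ with a smooth
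$\lambda$, and $\{\Omega,p_\mu K^\mu\}=\lambda$ is locally solvable where
$K\neq0$. For such $K$ the two notions thus agree locally near $\cC$.)

From now on we fix an observer field and use comoving coordinates $(t,\bx)$, in
which $V=\partial_t$. Then $t$ is proper time on each worldline. We write
$\dot x=(\dot t,\bv)$ and $\partial_i=\partial/\partial x^i$. By (b), each line
$\bv=\text{const.}\neq0$ in $T_xM$ meets $\cC_x$ exactly once. It does so
transversally, because a tangent hyperplane of $\cC_x$ contains no vector of
$\cT_x$. Therefore $\cC$ is a graph,
\begin{equation}\label{eq:graph}
\dot t=F(t,\bx,\bv)\,,
\end{equation}
where $F$ is smooth for $\bv\neq0$ and positively homogeneous of degree one. This
is essentially the description of cones used by Javaloyes and S{\'a}nchez
\cite{JavaloyesSanchez2018}. We put
\begin{equation}
\Theta=\partial_tF\,.
\end{equation}
Latin subscripts on $F$ and $\Theta$ denote derivatives with respect to the
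$v^i$, and we abbreviate $h_{ij}=F_{ij}$.

Near $\cC$ the Lagrangian is a smooth multiple of $F-\dot t$. On $\cC$ the factor
equals $-\partial\cL/\partial\dot t=\omega$, which is positive because $\cL<0$
above the graph. So we may write $\cL=\omega\,(F-\dot t)$. For vectors $w$
tangent to $\cC_x$ at $\dot x$ this gives
\begin{equation}\label{eq:gh}
g_{\mu\nu}w^\mu w^\nu=\omega\,h_{ij}w^iw^j\,.
\end{equation}
These vectors form the $g$-orthogonal complement of the null vector $\dot x$.
Hence $h_{ij}$ is positive semidefinite with kernel $\mathbb R\bv$. It defines a
scalar product on the two-dimensional \emph{screen}
$\mathbb R^3/\mathbb R\bv$.

On $\cC$ we have $p_t=-\omega$ and $p_i=\omega F_i$, and the Euler-Lagrange
equations read $\dot p_t=\omega\Theta$ and $\dot p_i=\omega\,\partial_iF$. They
are equivalent to
\begin{equation}\label{eq:EL}
\frac{d\ln\omega}{ds}=-\Theta\,,\qquad
\frac{dF_i}{ds}=\partial_iF+\Theta F_i\,.
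\end{equation}
Equations (\ref{eq:graph}) and (\ref{eq:EL}) keep their form under
orientation-preserving changes of the parameter $s$, with $\omega$ always
referring to the affine tangent. We choose $s$ such that the Euclidean norm
$|\bv|$ is constant. The second equation (\ref{eq:EL}) then becomes
$\dot v^i=A^i(t,\bx,\bv)$, where
\begin{equation}\label{eq:A}
\begin{split}
h_{ij}A^j&=\partial_iF+\Theta F_i-F\Theta_i-v^k\partial_kF_i\,,\\
\delta_{ij}A^iv^j&=0\,.
\end{split}
\end{equation}
By homogeneity, the right-hand side of the first line vanishes on contraction
with $v^i$. So (\ref{eq:A}) has a unique solution, which is smooth and
homogeneous of degree two. The derivative along the light rays is
\begin{equation}\label{eq:D}
D=F\,\partial_t+v^k\partial_k+A^k\frac{\partial}{\partial v^k}\,,
\end{equation}
and we have, identically in $(t,\bx,\bv)$,
\begin{equation}\label{eq:DF}
DF_i=\partial_iF+\Theta F_i\,.
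\end{equation}

We can now introduce parallax, following Ref.~\cite{HassePerlick1988}.

\begin{definition}\label{def:par}
$V$ is \emph{parallax-free} if every sufficiently short segment of a light ray
belongs to a family of light rays, one for each nearby time of emission, that all
meet the same integral curves of $V$ in the same order.
\end{definition}

In other words, sources that are lined up for an observer stay lined up. If this
holds, the rays of the family have the same spatial path $\bx(s)$, so $A^i$ is
independent of $t$. Conversely, if $A^i$ is independent of $t$, then every
solution $t(s)$ of (\ref{eq:graph}) over the spatial path of a ray gives again a
ray. As $\partial_tA^j$ is orthogonal to $\bv$, we conclude that $V$ is
parallax-free if and only if
\begin{equation}\label{eq:P}
P_i=h_{ij}\,\partial_tA^j
\end{equation}
vanishes identically. We also need
\begin{equation}\label{eq:Q}
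Q_{ij}=\frac12\Big(\frac{\partial P_i}{\partial v^j}
+\frac{\partial P_j}{\partial v^i}\Big)\,.
\end{equation}
Since $P_i$ is homogeneous of degree one and $P_iv^i=0$, we have $Q_{ij}v^j=0$.
Likewise $\Theta_{ij}=\partial_th_{ij}$ satisfies $\Theta_{ij}v^j=0$. Thus
\begin{equation}\label{eq:H}
\sH=h^{-1}\partial_th\,,\qquad\sQ=h^{-1}Q
\end{equation}
are self-adjoint linear maps of the screen. In Appendix A we check that they do
not depend on the choice of comoving coordinates.

\begin{definition}\label{def:shear}
The eigenvalues $H_+\ge H_-$ of $\sH$ are the \emph{Hubble rates} of $V$, and
$\sigma=H_+-H_-$ is its \emph{shear}. They are functions on $\cC$, homogeneous of
degree zero. $V$ is \emph{shear-free} at $x$ if $\sigma=0$ on all of $\cC_x$.
\end{definition}

To justify these names, consider a Lorentzian metric
$-(dt-B_idx^i)^2+\gamma_{ij}dx^idx^j$. Then
$F=B_iv^i+\sqrt{\gamma_{ij}v^iv^j}$ and
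$\sH=2\theta^\perp-\theta(n,n)\one$. Here
$\theta_{ij}=\frac12\partial_t\gamma_{ij}$ is the expansion tensor, $n$ is the
$\gamma$-unit vector along $\bv$, and $\theta^\perp$ is the restriction of
$\theta$ to the plane orthogonal to $n$. So $\sigma$ vanishes for all $n$ exactly
if $\theta$ is a multiple of $\gamma$, and then $H_\pm$ is the usual Hubble rate.

%---------------------------------------------------------------------
\section{The redshift drift formula in Finsler spacetimes}\label{sec:drift}

By (\ref{eq:EL}), the redshift formula (\ref{eq:HP}) can be written as
\begin{equation}\label{eq:z}
\ln(1+z)=\int_{s_1}^{s_2}\Theta\,ds\,.
\end{equation}
Before differentiating it with respect to time we derive three identities from
(\ref{eq:DF}). They rest on the commutation rules
\begin{align}
\big[\partial_t,D\big]&=\Theta\,\partial_t
+(\partial_tA^k)\frac{\partial}{\partial v^k}\,,\label{eq:comm1}\\
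\Big[\frac{\partial}{\partial v^j},D\Big]&=F_j\,\partial_t+\partial_j
+2N^k_j\frac{\partial}{\partial v^k}\,,\label{eq:comm2}
\end{align}
where $N^k_j=\frac12\,\partial A^k/\partial v^j$. For symmetric $X_{ij}$ we write
\begin{equation}
\nabla X_{ij}=DX_{ij}+N^k_iX_{kj}+N^k_jX_{ik}\,.
\end{equation}

First we apply $\partial_t$ to (\ref{eq:DF}). By (\ref{eq:comm1}) the left-hand
side becomes $D\Theta_i+\Theta\Theta_i+P_i$, and the right-hand side becomes
$\partial_i\Theta+F_i\,\partial_t\Theta+\Theta\Theta_i$. Hence
\begin{equation}\label{eq:id1}
P_i=\partial_i\Theta+F_i\,\partial_t\Theta-D\Theta_i\,.
\end{equation}
Next we apply $\partial/\partial v^j$ to (\ref{eq:DF}), which gives
\begin{multline}
Dh_{ij}+F_j\Theta_i+\partial_jF_i+2N^k_jh_{ik}\\
=\partial_iF_j+F_i\Theta_j+\Theta h_{ij}\,.
\end{multline}
The symmetric part of this equation is
\begin{equation}\label{eq:id2}
\nabla h_{ij}=\Theta\,h_{ij}\,.
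\end{equation}
(For $\Theta=0$ this is familiar from projective Finsler geometry
\cite{Crampin2012}.) Finally we apply $\partial/\partial v^j$ to (\ref{eq:id1}),
\begin{multline}
\frac{\partial P_i}{\partial v^j}
=\partial_i\Theta_j-\partial_j\Theta_i
+F_i\,\partial_t\Theta_j-F_j\,\partial_t\Theta_i\\
+h_{ij}\,\partial_t\Theta-D\Theta_{ij}-2N^k_j\Theta_{ik}\,,
\end{multline}
and again take the symmetric part,
\begin{equation}\label{eq:id3}
\nabla\Theta_{ij}=h_{ij}\,\partial_t\Theta-Q_{ij}\,.
\end{equation}

Along a light ray we transport vectors by
\begin{equation}\label{eq:transport}
\frac{de^k}{ds}=N^k_j\,e^j\,.
\end{equation}
As $\bv$ is a solution, this defines a transport of the screen. If $e$ and $e'$
are solutions, the derivative of $X_{ij}e^ie'^j$ is $(\nabla X_{ij})e^ie'^j$.
We represent $\sH$ and $\sQ$ by matrices in a transported basis of the screen.
Then (\ref{eq:id2}) and (\ref{eq:id3}) combine to
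\begin{equation}\label{eq:dH}
\frac{d\sH}{ds}+\Theta\,\sH=(\partial_t\Theta)\,\one-\sQ\,.
\end{equation}

Now let an emitter and a receiver move on integral curves of $V$, with proper
times $\tau_1$ and $\tau_2$. Assume that they are connected by a smooth family of
light rays, labeled by $\tau_1$ and parametrized on $[s_1,s_2]$. Let
$(J^t,\xi^i)$ be the derivative of this family with respect to $\tau_1$. Then
$\xi^i$ vanishes at both ends, $J^t(s_1)=1$ and $J^t(s_2)=d\tau_2/d\tau_1$.
Differentiation of (\ref{eq:graph}) yields
$\dot J^t=\Theta J^t+\xi^i\partial_iF+F_i\dot\xi^i$. By (\ref{eq:EL}), the
function $j=J^t-F_i\xi^i$ therefore satisfies
\begin{equation}\label{eq:j}
\frac{dj}{ds}=\Theta\,j\,,\qquad j=\frac{\omega_1}{\omega}\,.
\end{equation}
In particular $d\tau_2/d\tau_1=j(s_2)=1+z$, in agreement with
Ref.~\cite{HassePerlick2019}, and thus $dz/d\tau_2=d\ln(1+z)/d\tau_1$. We
differentiate (\ref{eq:z}), integrate by parts and insert (\ref{eq:id1}):
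\begin{align}
\frac{dz}{d\tau_2}
&=\int_{s_1}^{s_2}\Big(J^t\partial_t\Theta
+\xi^i\big(\partial_i\Theta-D\Theta_i\big)\Big)ds\nonumber\\
&=\int_{s_1}^{s_2}\big(j\,\partial_t\Theta+P_i\xi^i\big)\,ds\,.\label{eq:dz}
\end{align}
By (\ref{eq:dH}) and (\ref{eq:j}) we have
$j(\partial_t\Theta)\one=d(j\sH)/ds+j\sQ$. Substituting this into (\ref{eq:dz})
proves the following result.

\begin{theorem}\label{th:drift}
For any observer field on any Finsler spacetime, the redshift drift is given by
\begin{multline}\label{eq:drift}
\frac{dz}{d\tau_2}\,\one=(1+z)\,\sH(s_2)-\sH(s_1)\\
+\int_{s_1}^{s_2}\Big(P_i\xi^i\,\one+\frac{\omega_1}{\omega}\,\sQ\Big)\,ds\,.
\end{multline}
\end{theorem}

If $\cL$ is smooth on the timelike cones, the use of an observer field is no
restriction. Since the cones are convex, a partition of unity extends the
velocities of any emitter and any receiver, near two distinct events, to an
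observer field.

The trace of (\ref{eq:drift}) has the form of the Sandage-McVittie formula plus a
correction, as has the general-relativistic formula of Heinesen
\cite{Heinesen2021}. The boundary terms in (\ref{eq:drift}) are chosen such that
the entire correction is due to parallax. If $V$ is parallax-free, $P_i$ and
$\sQ$ vanish, and comparison of eigenvalues gives
\begin{equation}\label{eq:McV}
\frac{dz}{d\tau_2}=(1+z)\,H_\pm(s_2)-H_\pm(s_1)\,.
\end{equation}
So the Sandage-McVittie formula holds exactly, and for each of the two Hubble
rates separately. Subtracting the two equations we find
\begin{equation}\label{eq:sigma}
\sigma(s_1)=(1+z)\,\sigma(s_2)\,.
\end{equation}
By Definition \ref{def:par} this applies to every short segment of a ray. Hence
\emph{for a parallax-free observer field $\sigma/\omega$ is constant along every
light ray}. In general relativity this law is invisible, because there
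parallax-free observer fields have $\sigma=0$. We will see that it is non-trivial
in Finsler spacetimes.

%---------------------------------------------------------------------
\section{Redshift potentials in Finsler spacetimes}\label{sec:pot}

A function $f:M\to\mathbb R$ is a \emph{redshift potential} for $V$ if
\begin{equation}\label{eq:pot}
\ln(1+z)=f(x_2)-f(x_1)
\end{equation}
for every light ray from any event $x_1$ to any event $x_2$. No regularity of $f$
has to be assumed. To see this, choose near a point $x_0$ four linearly
independent smooth vector fields with values in $\cC$. Let $\varphi_\alpha^s(x)$
be the point at affine parameter $s$ on the ray that starts at $x$ with the
$\alpha$th of these vectors. By (\ref{eq:z}), the difference
$f(\varphi^s_\alpha(x))-f(x)$ is smooth in $(s,x)$, for $s$ of either sign. So $f$
is a smooth function of $(s_0,\dots,s_3)$ at the point
$\varphi_3^{s_3}\circ\dots\circ\varphi_0^{s_0}(x_0)$. By the inverse function
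theorem these parameters are coordinates near $x_0$. Hence $f$ is smooth, and
(\ref{eq:pot}) is equivalent to
\begin{equation}\label{eq:df}
\dot x^\mu\partial_\mu f=\Theta\quad\text{on }\cC\,.
\end{equation}

By (\ref{eq:HP}), equation (\ref{eq:pot}) says that
$e^f\omega=-p_\mu e^fV^\mu$ is constant along all light rays. Thus $f$ is a
redshift potential if and only if $e^fV$ is a conformal Killing vector field.
This is the same Noether argument as in the Lorentzian case \cite{Dirmeier2008},
and the ``if'' part is the result of Ref.~\cite{HassePerlick2019}.

The link with background radiation
\cite{TauberWeinberg1961,EhlersGerenSachs1968} carries over as well. A
collisionless photon gas is a function $\Phi\ge0$ on $\cC$ that is constant along
affinely parametrized rays. We call it \emph{isotropic} if it has the form
$\Phi(x,\omega)$ and if
\begin{equation}
T(x)^4=\int_0^\infty\omega^3\,\Phi(x,\omega)\,d\omega
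\end{equation}
is finite and positive. As the affine parameter can be rescaled, we then have
$\Phi(x_1,\omega)=\Phi(x_2,\omega/(1+z))$ for all $\omega>0$. Hence
$T(x_1)=(1+z)T(x_2)$, and $-\ln T$ is a redshift potential. Conversely, a
potential $f$ gives the isotropic gas $\Phi=(\exp(e^f\omega)-1)^{-1}$.

We now turn to the shear. We claim that $V$ is shear-free at $x$ if and only if
$\Theta$ is the restriction to $\cC_x$ of a linear form
$\rho=\mu\,dt+\rho_idx^i$, i.e.,
\begin{equation}\label{eq:rho}
\Theta=\mu F+\rho_iv^i\,.
\end{equation}
If (\ref{eq:rho}) holds, then $\Theta_{ij}=\mu h_{ij}$ and $\sigma=0$. For the
converse we adapt an argument of Knebelman \cite{Knebelman1929}. If $\sigma=0$ on
$\cC_x$, then $\Theta_{ij}=\mu(\bv)h_{ij}$ with the smooth function
$\mu=\frac12\mathrm{tr}\,\sH$. Third derivatives of $\Theta$ and of $F$ are
totally symmetric, so
\begin{equation}
\frac{\partial\mu}{\partial v^k}\,h_{ij}=\frac{\partial\mu}{\partial v^i}\,h_{kj}\,.
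\end{equation}
If the gradient of $\mu$ were non-zero, all columns of $h$ would be proportional
to it. This is impossible because $h$ has rank two. So $\mu$ is constant on the
connected set $\bv\neq0$. Then $\Theta-\mu F$ is homogeneous of degree one with
vanishing Hessian, hence linear, which proves the claim.

As $\cC_x$ spans $T_xM$, the form $\rho$ is unique. For a shear-free observer
field it is thus a one-form on $M$, which is smooth because
$\rho_i=\Theta_i-\mu F_i$. By (\ref{eq:df}), $f$ is a redshift potential if and
only if $V$ is shear-free and $\rho=df$.

Next we calculate the parallax of a shear-free observer field. The components of
$d\rho$ are
\begin{equation}
E_i=\partial_i\mu-\partial_t\rho_i\,,\qquad
W_{ij}=\partial_i\rho_j-\partial_j\rho_i\,.
\end{equation}
We insert (\ref{eq:rho}) into (\ref{eq:id1}). The terms that contain $\mu$
undifferentiated cancel by (\ref{eq:DF}), and we are left with
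\begin{equation}\label{eq:Prho}
P_i=W_{ik}v^k+FE_i-F_i\,E_kv^k\,.
\end{equation}
It follows that $Q_{ij}=-h_{ij}E_kv^k$. If $P_i$ vanishes identically, then so
does $Q_{ij}$, hence $E_k=0$, and then $W_{ik}=0$ by (\ref{eq:Prho}). The converse
is obvious. So a shear-free observer field is parallax-free if and only if
$d\rho=0$.

The shear has a direct observational meaning. The celestial sphere at $x$ is the
set of directions in $\cC_x$. It carries the metric
$g_{\mu\nu}w^\mu w^\nu/\omega^2$, which in general relativity is the usual round
metric. By (\ref{eq:gh}) it is conformal to $h_{ij}$. If $V$ is parallax-free,
the light from each source arrives with a time-independent direction of $\bv$.
Following the sources thus defines a map between the celestial spheres of one
observer at different times, and in comoving coordinates this map is the
identity. We say that the sky \emph{evolves conformally} if all these maps are
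conformal, i.e., if infinitesimal constellations keep their shape. This is the
case if and only if $\partial_th_{ij}$ is proportional to $h_{ij}$, i.e., if and
only if $\sigma=0$.

We collect these findings and add one more criterion.

\begin{theorem}\label{th:pot}
For an observer field $V$ on a Finsler spacetime the following are equivalent:
\begin{itemize}
\item[(A)] $V$ admits a redshift potential.
\item[(B)] $e^fV$ is a conformal Killing vector field for some smooth function
$f$.
\item[(C)] There is a collisionless photon gas that is isotropic with respect to
$V$.
\item[(D)] $V$ is shear-free and $\rho$ is exact.
\end{itemize}
The following are also equivalent to each other:
\begin{itemize}
\item[(E)] $V$ is shear-free and $\rho$ is closed.
\item[(F)] $V$ is parallax-free and the sky of every observer evolves
conformally.
\item[(G)] $V$ is parallax-free and $\inf(\sigma/\omega)=0$ along every
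inextendible light ray.
\end{itemize}
The first group implies the second. If $M$ is simply connected, all seven
properties are equivalent.
\end{theorem}

\begin{proof}
We have shown that (B), (C) and (D) are each equivalent to (A), and that (E) and
(F) are each equivalent to the identical vanishing of both $P_i$ and $\sigma$.
The latter condition implies (G). Conversely, if (G) holds, $\sigma/\omega$ is
constant along each ray by (\ref{eq:sigma}), so it is zero. Every vector in $\cC$
is tangent to a ray, hence $\sigma$ vanishes identically. Finally, exact forms
are closed, and closed one-forms on a simply connected manifold are exact.
\end{proof}

Criterion (G) asks for little beyond the absence of parallax. It holds if
$\sigma$ vanishes at a single point of each ray. It is therefore enough that a
parallax-free $V$ be shear-free at one instant, i.e., on one hypersurface that is
met by all inextendible rays. It is also enough that $\sigma$ be bounded and that
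the redshift grow without bound into the past along each ray.

Suppose that the cones are quadratic on an open set. Then they are the cones of a
Lorentzian metric for which $V$ is a unit vector field, and this metric has the
same function $F$. By the theorem quoted in the introduction, a parallax-free $V$
is shear-free on this set. If the set is met by all inextendible rays, (G) shows
that $V$ is shear-free everywhere. Integration of (\ref{eq:rho}) along a
worldline then shows that $F$ changes only by a positive factor and an additive
linear form, so quadratic cones stay quadratic. Thus a parallax-free universe
whose cones are Lorentzian during one epoch, met by all rays and all worldlines,
has Lorentzian cones at all times.

It remains to be shown that the second condition in (F) and (G) cannot be
dropped.

%---------------------------------------------------------------------
\section{Redshift in a spherically symmetric parallax-free Finsler
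spacetime}\label{sec:sph}

In our first example the spatial light paths are straight lines at all times. We
prescribe a function on the space of lines and reconstruct $F$ from it. This idea
is borrowed from work on Hilbert's fourth problem, which is the time-independent
case, see {\'A}lvarez Paiva \cite{AlvarezPaiva2005}. What is new is that the
function may also depend on a variable $u$ that distinguishes the rays over one
and the same line.

On $M=\mathbb R^4$ we use the Euclidean notation
\begin{equation}\label{eq:notation}
\begin{gathered}
r=|\bx|\,,\quad\bn=\bv/|\bv|\,,\quad\ell=\bx\cdot\bn\,,\quad\by=\bx-\ell\bn\,,\\
\beta=|\by|^2=r^2-\ell^2\,,\quad\Pi_{ij}=\delta_{ij}-n_in_j\,.
\end{gathered}
\end{equation}
Note that $\partial\ell/\partial v^i=y_i/|\bv|$. Let $\chi(u,\beta)$ be any smooth
function with compact support in $\mathbb R^2$ that does not vanish identically
for $\beta>0$, and put
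\begin{equation}
a(u,\beta)=1+\varepsilon\,\chi(u,\beta)
\end{equation}
with a small $\varepsilon>0$. We define $U(t,q,\ell)$ by
\begin{equation}\label{eq:U}
\frac{\partial U}{\partial\ell}=-a\big(U,q-\ell^2\big)\,,\qquad U(t,q,0)=t\,.
\end{equation}
Since $a$ is bounded, $U$ exists and is smooth on all of $\mathbb R^3$. In this
section the subscripts $t$, $q$, $u$ and $\beta$ denote partial derivatives, and
$a$ and its derivatives are taken at $(U,q-\ell^2)$. From (\ref{eq:U}) we get
$\partial_\ell U_t=-a_uU_t$ and $\partial_\ell U_q=-a_uU_q-a_\beta$, with $U_t=1$
and $U_q=0$ at $\ell=0$. Hence $U_t>0$ and
\begin{equation}\label{eq:dl}
\frac{\partial}{\partial\ell}\frac{a}{U_t}=-\frac{2\ell a_\beta}{U_t}\,,\qquad
\frac{\partial}{\partial\ell}\frac{U_q}{U_t}=-\frac{a_\beta}{U_t}\,.
\end{equation}
We now set $q=r^2$ and $\ell=\bx\cdot\bn$ and define
\begin{equation}\label{eq:Fsph}
F=\frac{a\,|\bv|-2U_q\,\bx\cdot\bv}{U_t}\,.
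\end{equation}
When we differentiate with respect to $v^i$, the two terms that come from the
dependence on $\ell$ cancel by (\ref{eq:dl}). So
\begin{equation}\label{eq:Fisph}
F_i=\frac{a\,n_i-2U_q\,x_i}{U_t}\,,
\end{equation}
and a second application of (\ref{eq:dl}) gives
\begin{equation}\label{eq:hsph}
h_{ij}=\frac{a\,\Pi_{ij}+2a_\beta\,y_iy_j}{U_t\,|\bv|}\,.
\end{equation}

We first show that $F$ belongs to a Finsler spacetime. Choose $\beta_0>0$ such
that $\chi=0$ for $\beta\ge\beta_0$. The derivatives $a_u$ and $a_\beta$ are
$O(\varepsilon)$, and they vanish unless $r^2-\ell^2\le\beta_0$. For
$|\ell|\le r$ this inequality implies $r-|\ell|\le\beta_0/r$. When we integrate
$\partial_\ell\ln U_t=-a_u$ and the second equation (\ref{eq:dl}), starting from
$\ell=0$, only an interval of length at most $\min(r,\beta_0/r)$ contributes.
Therefore $U_t=1+O(\varepsilon)$ and $rU_q=O(\varepsilon)$, uniformly in $t$,
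$\bx$ and $\bn$. It follows that, with the same uniformity,
\begin{equation}\label{eq:est}
F_i=n_i+O(\varepsilon)\,,\qquad|\bv|\,h_{ij}=\Pi_{ij}+O(\varepsilon)\,.
\end{equation}
So $G(\bv)=F^2-|\bv|^2$ and its first two derivatives with respect to $\bv$ are
uniformly $O(\varepsilon)$ on $|\bv|=1$. Let $\kappa$ be a smooth function that
equals 1 on $[\frac12,2]$ and vanishes outside $[\frac14,4]$. We define
\begin{multline}\label{eq:Lsph}
2\cL=-\dot t^2+|\bv|^2+\kappa\big(\dot t/|\bv|\big)\,G(\bv)\\
+\kappa\big(-\dot t/|\bv|\big)\,G(-\bv)\,.
\end{multline}
This Lagrangian is smooth on all of $TM\setminus0$, even in $\dot x$ and
invariant under spatial rotations. Its metric differs from the Minkowski metric
by $O(\varepsilon)$ uniformly, so it is Lorentzian for small $\varepsilon$. Then
$\cL$ can vanish only where $|\dot t|/|\bv|$ is close to 1, and the future light
cone is given by $\dot t=F$. Near $\bv=0$ the Lagrangian is Minkowskian, so
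$V=\partial_t$ is an observer field whose integral curves are geodesics.

To find the light rays, consider $u(t,\bx,\bv)=U(t,r^2,\bx\cdot\bn)$ and
$D_0=F\partial_t+v^k\partial_k$. From (\ref{eq:U}) and (\ref{eq:Fisph}) we read
\begin{equation}\label{eq:du}
\partial_iu=2U_qx_i-a\,n_i=-F_i\,u_t\,.
\end{equation}
Contraction with $v^i$ gives $D_0u=0$. Differentiating this identity with respect
to $t$ and to $x^i$ we find $D_0u_t=-\Theta u_t$ and
$D_0\partial_iu=-u_t\,\partial_iF$. Hence
\begin{equation}
D_0F_i=-D_0\Big(\frac{\partial_iu}{u_t}\Big)=\partial_iF+\Theta F_i\,.
\end{equation}
By (\ref{eq:A}) this means $A^i=0$. The spatial light paths are straight lines,
and $V$ is parallax-free. Along each ray $u$ and $\beta$ are constant and $U_t$
is proportional to $\omega$, so the redshift is
\begin{equation}\label{eq:zsph}
1+z=\frac{U_t(s_1)}{U_t(s_2)}\,.
\end{equation}

For $\beta>0$ the form (\ref{eq:hsph}) is diagonal in the time-independent basis
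$\by$, $\bn\times\by$ of the screen. The ratio of its diagonal entries is
$1+2\beta a_\beta/a$. The shear is the modulus of the logarithmic time derivative
of this ratio,
\begin{equation}\label{eq:sigmasph}
\sigma=U_t\,\bigg|\frac{\partial}{\partial u}
\ln\Big(1+\frac{2\beta a_\beta}{a}\Big)\bigg|\,.
\end{equation}
Together with (\ref{eq:zsph}) this confirms (\ref{eq:sigma}). Suppose that
$\sigma$ vanished identically. All pairs $(u,\beta)$ with $\beta>0$ occur, as one
sees at $\ell=0$. So $a_\beta/a$ would be independent of $u$ for $\beta>0$. It is
zero for large $u$, hence it would be zero throughout. As $\chi$ vanishes for
large $\beta$, it would vanish for all $\beta>0$, contrary to our choice. By
Theorem \ref{th:pot} we have proved the following.

\begin{theorem}\label{th:ex}
For every $\delta>0$ there is a spherically symmetric Finsler spacetime on
$\mathbb R^4$ with these properties. The Lagrangian is smooth on $TM\setminus0$
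and even in $\dot x$. The components $g_{\mu\nu}$ differ from those of the
Minkowski metric by less than $\delta$ everywhere. The observer field
$\partial_t$ is geodesic and parallax-free, but it has none of the properties
(A)--(G).
\end{theorem}

These spacetimes depend on a free function of two variables. The absence of
parallax and property (B) refer only to the cones and to the unparametrized
worldlines. Multiplication of (\ref{eq:Lsph}) by a positive function of $t$
therefore gives counterexamples near every spatially flat Robertson-Walker
model, with $t$ as conformal time.

%---------------------------------------------------------------------
\section{Redshift in a cosmological Finsler spacetime without
drift}\label{sec:cos}

Our second example is given in elementary functions. With the notation
(\ref{eq:notation}) and any constant $\varepsilon>0$, let
\begin{equation}\label{eq:Lcos}
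2\cL=-\dot t^2+F^2\,,\qquad F=\big(t+\varepsilon e^{\ell}\big)\,|\bv|\,,
\end{equation}
on the domain
\begin{equation}\label{eq:Mcos}
M=\big\{(t,\bx)\;\big|\;t>0\,,\;t>\varepsilon(r-1)e^r\big\}\,.
\end{equation}
For $\varepsilon=0$ this would be the spatially flat Robertson-Walker universe
with scale factor $S(t)=t$. Differentiation gives
\begin{align}
F_i&=\big(t+\varepsilon e^\ell\big)n_i+\varepsilon e^\ell y_i\,,\label{eq:Ficos}\\
|\bv|\,h_{ij}&=R\,\Pi_{ij}+\varepsilon e^\ell y_iy_j\,,\label{eq:hcos}
\end{align}
where $R=t+\varepsilon(1-\ell)e^\ell$. For $\ell\le1$ we have $R\ge t>0$. For
$1<\ell\le r$ we have $R>0$ by (\ref{eq:Mcos}), because $(\ell-1)e^\ell$ is
increasing there. So $g_{ij}=F_iF_j+Fh_{ij}$ is positive definite for $\bv\neq0$,
and Definition \ref{def:Finsler} is satisfied with the observer field
$V=\partial_t$.

In this example $\Theta=|\bv|$. As $v^k\partial_k\ell=|\bv|$ and
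$v^k\partial_ky_i=0$, equation (\ref{eq:Ficos}) yields
\begin{equation}
\begin{split}
\big(F\partial_t+v^k\partial_k\big)F_i
&=Fn_i+\varepsilon e^\ell|\bv|\,(n_i+y_i)\\
&=\partial_iF+\Theta F_i\,.
\end{split}
\end{equation}
So again $A^i=0$, and $V$ is parallax-free. By (\ref{eq:z}) the redshift between
observers at $\bx_1$ and $\bx_2$ is
\begin{equation}\label{eq:zcos}
\ln(1+z)=|\bx_2-\bx_1|\,.
\end{equation}
It depends neither on time nor on $\varepsilon$. The spatial light path and the
redshift between any two observers are exactly those of the Robertson-Walker
model.

Nevertheless, no open subset of $M$ admits a redshift potential. Indeed,
(\ref{eq:df}) would require
\begin{equation}
\big(t+\varepsilon e^{\bx\cdot\bn}\big)\,\partial_tf+n^i\partial_if=1
\end{equation}
for all unit vectors $\bn$. For $\bx\neq0$ the function $e^{\bx\cdot\bn}$ on the
unit sphere is not the restriction of an affine function, so $\partial_tf=0$. The
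remaining equation cannot hold for both $\bn$ and $-\bn$. By Theorem
\ref{th:pot}, this universe cannot carry a collisionless background radiation
that is isotropic for all its observers.

The example also provides a check of Theorem \ref{th:drift}. From
$\Theta_{ij}=\Pi_{ij}/|\bv|$ and (\ref{eq:hcos}) we get $H_+=1/R$ and
$H_-=1/(R+\varepsilon\beta e^\ell)$. If a ray is parametrized by $\ell$, it
satisfies $dt/d\ell=t+\varepsilon e^\ell$. Thus $t=(u+\varepsilon\ell)e^\ell$ with
a constant $u$, and
\begin{equation}
H_+=\frac{e^{-\ell}}{u+\varepsilon}\,,\qquad
H_-=\frac{e^{-\ell}}{u+\varepsilon+\varepsilon\beta}\,.
\end{equation}
The two Hubble rates differ on every non-radial ray. As
$1+z=e^{\ell_2-\ell_1}$, each of them gives $dz/d\tau_2=0$ in (\ref{eq:McV}), as
it must by (\ref{eq:zcos}).

%---------------------------------------------------------------------
\section{Conclusions}

The Finslerian redshift formula of Ref.~\cite{HassePerlick2019} has been
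supplemented by an exact formula for its time derivative, and the sufficient
condition for a redshift potential given there has been replaced by a list of
necessary and sufficient ones. Of the four properties that are equivalent in
general relativity, three remain equivalent. The absence of parallax is strictly
weaker, even arbitrarily close to Minkowski spacetime. It still implies the
Sandage-McVittie formula, and the only local obstruction to a potential is the
quantity $\sigma/\omega$, which is constant along each light ray.

This gives a qualitative signature of Finsler geometry. If all lined-up sources
stay lined up, for all observers, while small constellations change their shape,
then the light cones are not those of any Lorentzian metric.

Our results are kinematical. We have not investigated whether the examples solve
any of the proposed Finslerian field equations, and such an equation might well
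enforce $\sigma=0$. We have also assumed that the Lagrangian is smooth and
non-degenerate on the light cone, which excludes, e.g., the singular directions
of birefringent theories.

%---------------------------------------------------------------------
\section*{Appendix A: Independence of the comoving coordinates}

Locally, any change of comoving coordinates is composed of a transformation
$t'=t+\psi(\bx)$ and a transformation $\bx'=\bx'(\bx)$. Neither of them changes
$\partial_t$.

Under the first, $F$ changes by the term $v^i\partial_i\psi$, which is linear in
$\bv$ and independent of $t$. So $h_{ij}$ and $\Theta$ are unchanged. The
functions $A^i$ are determined by the spatial light paths, so they are unchanged
as well, and with them $N^k_j$, $P_i$ and $Q_{ij}$.

Under the second, $\bv'=\Lambda\bv$ with the Jacobian matrix $\Lambda(\bx)$. The
functions $F$ and $\Theta$ are scalars, and their derivatives with respect to
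$\bv$ are tensors. If we keep the parameter $s$, the acceleration of the rays
becomes $\Lambda A+(v^k\partial_k\Lambda)\bv$. The additional term is independent
of $t$, so $\partial_tA$ is a vector. The matrix $N$ is replaced by
$(\Lambda N+v^k\partial_k\Lambda)\Lambda^{-1}$, so $\Lambda e$ solves the new
transport equation if $e$ solves (\ref{eq:transport}). Returning to a parameter
with constant $|\bv'|$ adds a term $\lambda\bv'$ to the acceleration, where
$\lambda$ is homogeneous of degree one. This does not affect $P_i$, because $h$
annihilates $\bv'$. It adds $\frac12\lambda\one$ to $N$, up to a matrix with
values in $\mathbb R\bv'$. The transported screen vectors are thereby multiplied
by a common factor, which leaves the matrices of $\sH$ and $\sQ$ unchanged.

Consequently $\sH$, $\sQ\,ds$, $P_i\xi^i\,ds$, $\Theta_i\xi^i$ and $j$ depend
neither on the coordinates nor on the parameter. If a light ray passes through
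several charts, we apply the derivation of Section \ref{sec:drift} to each piece.
The terms $\Theta_i\xi^i$ from the integration by parts and the terms $j\sH$
cancel at the junctions. Hence (\ref{eq:drift}) holds for rays of any length.

%---------------------------------------------------------------------
\end{document}
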